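\documentclass[a4paper,11pt]{amsart}

\usepackage[top=2cm,bottom=2cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DM}{D^{\mathrm{meas}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{^{\otimes n}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newenvironment{finite}
{\vspace{0.2cm}\begin{mdframed}\footnotesize}
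{\end{mdframed}\vspace{0.2cm}}

\begin{document}

\title[Sharp data processing for measurements]{A sharp data-processing inequality\\ for measurements on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the data-processing inequality of Berta, Scholz and Tomamichel for the sandwiched R\'enyi divergences of order $\alpha\in(\frac12,1)\cup(1,\infty)$. On any von Neumann algebra, the largest divergence between $\rho$ and $\sigma$ that survives a measurement equals, up to a constant depending only on $\alpha$, the divergence obtained after averaging $\rho$ over one unit of the modular time of $\sigma$. This yields a remainder term for data processing under all positive maps. For $n$ copies of a non-commuting pair, and under finiteness conditions that are automatic for matrices, we prove that the best measurement loses $\frac12\log n+O(1)$. We also prove that the optimal success probability in the strong converse regime of hypothesis testing has the exact order $n^{-1/2}e^{-nH(r)}$ whenever the optimal R\'enyi order $\alpha$ lies in $(1,\infty)$. For commuting states the corresponding prefactor is $n^{-1/(2\alpha)}$.
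\end{abstract}

\maketitle

\section{Introduction}

The data-processing inequality says that no physical operation makes two states easier to distinguish. For a measurement one would like to know more, namely how much distinguishability is necessarily lost. The standard approach, pinching, counts the eigenvalues of a density matrix. It gives bounds that depend on the dimension, and it is not directly available for the algebras of quantum field theory.

Berta, Scholz and Tomamichel~\cite{BST} used the $L_p$-spaces of Araki and Masuda~\cite{AM} to extend the sandwiched R\'enyi divergences $D_\alpha$~\cite{MDSFT,WWY} to von Neumann algebras. They proved data processing for quantum channels and $\alpha\ge\frac12$~\cite[Thm.~14]{BST}, and they conjectured that $D_\alpha$ determines the strong converse exponent $H(r)$ of hypothesis testing, as it does for matrices~\cite{MO}. Both topics have developed since. Jen\v{c}ov\'a~\cite{J1,J2} extended the inequality to positive maps. The case of equality for such maps is studied in~\cite{JvL}, and remainder terms involving recovery maps can be found in~\cite{GW}. The conjecture was proved for injective algebras by Hiai and Mosonyi~\cite{HM}, and for arbitrary algebras under the assumption $\rho\le C\sigma$ by Junge and LaRacuente~\cite{JL}; see also the regularization theorem for hockey-stick divergences in~\cite{HMT}. Concerning the measured divergence $\DM_\alpha$, it is known for matrices that the loss $D_\alpha-\DM_\alpha$ is strictly positive for non-commuting faithful states when $\frac12<\alpha<\infty$~\cite{BFT}, and that it is $O(\log n)$ on $n$ copies~\cite{MO,HT}.

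In this work we determine the loss up to a universal constant. Let $\bar\rho$ be the average of $\rho$ under the modular group of $\sigma$ over the time interval $[0,1]$. Our main result, Theorem~\ref{thm:main}, is that
\begin{align}\label{eq:intro1}
\big|\DM_\alpha(\rho\|\sigma)-D_\alpha(\bar\rho\|\sigma)\big|\le C_\alpha
\end{align}
on every von Neumann algebra. For $\alpha>1$ and a suitable averaging kernel, the upper bound on $\DM_\alpha$ holds with no constant at all. From~\eqref{eq:intro1} we obtain a remainder term for arbitrary positive maps (Corollary~\ref{cor:positive}). For non-commuting $\rho,\sigma$ we then prove the two asymptotic formulas
\begin{align}
\DM_\alpha(\rho\on\|\sigma\on)&=nD_\alpha(\rho\|\sigma)-\tfrac12\log n+O(1),\label{eq:intro2}\\
-\log P_n(r)&=nH(r)+\tfrac12\log n+O(1),\label{eq:intro3}
\end{align}
where $P_n(r)$ is the largest probability of accepting $\rho\on$ when the error of the second kind is at most $e^{-nr}$. The precise hypotheses are in Theorems~\ref{thm:log} and~\ref{thm:sc}. The logarithmic term in~\eqref{eq:intro3} differs from the classical one, which is $\frac1{2\alpha}\log n$. As a by-product, the formula for the strong converse exponent holds with no assumption on the states (Corollary~\ref{cor:conj}).

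To our knowledge, \eqref{eq:intro1}--\eqref{eq:intro3} are new even for matrices. The closest results to~\eqref{eq:intro3} concern symmetric hypothesis testing in finite dimensions, where the prefactor of the Chernoff bound was recently found up to constants by Cheng and Liu~\cite{CL} and exactly by Nuradha \emph{et al.}~\cite{NBHWX}. Several of our tools are borrowed. Averages over modular time arise from complex interpolation in the work of Sutter, Berta and Tomamichel~\cite{SBT}. The lower bound in~\eqref{eq:intro1} uses the first step of Haagerup's reduction method~\cite{HJX}, which is the algebraic form of the eigenvalue binning in~\cite{TH}. A term $\frac12\log n$ is familiar from the relative entropy of asymmetry~\cite{GMS}. We do not identify the $O(1)$ terms, and we do not treat $\alpha=1$.

\subsubsection*{Outline} Section~\ref{sec:setup} fixes the notation and lists the known results that we use. Section~\ref{sec:dpi} contains the sharpened data-processing inequality. Tensor powers are treated in Section~\ref{sec:tensor} and hypothesis testing in Section~\ref{sec:testing}. Three auxiliary lemmas are proved in the appendix.

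\section{Algebraic setup}\label{sec:setup}

\subsection{Notation}

Let $\cM$ be a von Neumann algebra, $\cP(\cM)$ its normal positive functionals and $\cS(\cM)$ its normal states. Framed boxes explain the matrix or commutative case and are not needed for the proofs. We work with the Haagerup spaces $L_p=L_p(\cM)$, $0<p\le\infty$, where $L_\infty=\cM$; see~\cite{Terp,Hiai}. A functional is identified with its density in $L_1$, so that $\rho(a)=\tr\rho a$. The algebra acts on the Hilbert space $L_2$ by left multiplication. Imaginary powers are taken on the support, and $s(\cdot)$ denotes the support projection.

Unless stated otherwise, $\rho\in\cS(\cM)$, $\sigma\in\cP(\cM)$ and $s(\rho)\le s(\sigma)$. We compute everything in the corner $s(\sigma)\cM s(\sigma)$, and so take $\sigma$ to be faithful. The modular group $\gamma_t(a)=\sigma^{it}a\sigma^{-it}$ acts isometrically on every $L_p$, and continuously if $p<\infty$. We write $\varphi_t=\gamma_t(\varphi)$ for $\varphi\in\cP(\cM)$, and say that $\rho$ \emph{commutes} with $\sigma$ if $\rho_t=\rho$ for all $t$. For a probability density $w$ on $\R$ we put
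\begin{align}
\rho[w]:=\int w(t)\rho_t\dd t,\qquad \bar\rho:=\int_0^1\rho_t\dd t .
\end{align}

\begin{finite}
If $\sigma$ is a diagonal matrix with entries $s_j$ and $\omega_{jk}=\log(s_j/s_k)$, then $\bar\rho$ is obtained by multiplying $\rho_{jk}$ by $(e^{i\omega_{jk}}-1)/(i\omega_{jk})$. This is a soft pinching, which suppresses coherence only between eigenvalues of different orders of magnitude.
\end{finite}

Besides H\"older's inequality, we use the following standard facts.
\begin{itemize}
\item[(L1)] The functional $\|\cdot\|_p^{\min(p,1)}$ is subadditive. On positive elements $\|\cdot\|_p$ is increasing, and $\|\cdot\|_p^p$ is superadditive if $1\le p<\infty$~\cite{FK}.
\item[(L2)] If $a\in L_{2p}$, $y\in L_p$ and $aa^\dag\le y$, then $a=y^{1/2}c$ with a contraction $c\in\cM$~\cite[App.~A]{Hiai}.
\item[(L3)] Let $\varphi_j\in\cP(\cM)$, $a_j\in\cM$ and $p\geq1$. The product $\varphi_1^{z_1}a_1\cdots\varphi_k^{z_k}a_k$ is a holomorphic $L_p$-valued function on the set where $\Re z_j>0$ and $\sum_jz_j=1/p$~\cite[Ch.~II]{Terp},~\cite[Lem.~A]{AM}.
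\item[(L4)] For positive $a\in L_p$, $b\in L_q$, $\frac1s=\frac1p+\frac1q$ and $0<r\le1$, the Araki--Lieb--Thirring inequality $\|a^rb^r\|_{s/r}\le\|ab\|_s^r$ holds~\cite{Kos}.
\item[(L5)] Tensor products of elements of Haagerup spaces are compatible with products, adjoints and powers, and the norms are multiplicative~\cite{KU}.
\end{itemize}
In particular, (L4) gives
\begin{align}\label{eq:alt}
\|b^A\sigma^A\|_{1/A}\le\sigma(b)^A\qquad\text{for } b\in\cM_+,\ 0<A\le\tfrac12 .
\end{align}

\subsection{R\'enyi divergences}

To an order $\alpha\in(\frac12,1)\cup(1,\infty)$ we attach the numbers
\begin{align}
\theta:=\Big|1-\frac1\alpha\Big|\in(0,1),\qquad \delta:=\frac{\theta(1-\theta)}2,\qquad\kappa:=\min(\alpha,1).
\end{align}
The \emph{sandwiched density} of $\rho$ is the positive element $x\in L_\alpha$ determined by
\begin{align}\label{eq:x}
x=\sigma^{\theta/2}\rho\,\sigma^{\theta/2}\quad(\alpha<1),\qquad\qquad\rho=\sigma^{\theta/2}x\,\sigma^{\theta/2}\quad(\alpha>1).
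\end{align}
We set $Q_\alpha(\rho\|\sigma)=\|x\|_\alpha^\alpha$, with the value $\infty$ if there is no such $x$, and $D_\alpha=\frac1{\alpha-1}\log Q_\alpha$. By~\cite{J1,J2} this is the Araki--Masuda divergence of~\cite{BST}. We use the same definition of $Q_\alpha$ for unnormalized $\rho$.

The following properties can be found in~\cite{BST,J1,J2} and~\cite[Ch.~3]{Hiai}. The function $Q_\alpha(\cdot\|\sigma)$ is increasing, homogeneous of degree $\alpha$ and invariant under $\gamma_t$. It is convex and lower semicontinuous for $\alpha>1$, and concave and continuous for $\alpha<1$. By (L1), $Q_\alpha(\cdot\|\sigma)^{\kappa/\alpha}$ is therefore countably subadditive, and $Q_\alpha(\cdot\|\sigma)$ is superadditive for $\alpha>1$. The divergence $D_\alpha$ is increasing in $\alpha$, decreasing and lower semicontinuous in $\sigma$, and additive on tensor products. It does not increase under normal unital positive maps. Note that convexity, respectively concavity, gives $D_\alpha(\rho[w]\|\sigma)\le D_\alpha(\rho\|\sigma)$.

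\begin{definition}
The measured R\'enyi divergence is
\begin{align}
\DM_\alpha(\rho\|\sigma):=\sup_{\{E_i\}}\frac1{\alpha-1}\log\sum_i\rho(E_i)^\alpha\sigma(E_i)^{1-\alpha},
\end{align}
where the supremum runs over finite families of non-zero $E_i\in\cM_+$ with $\sum_iE_i=1$.
\end{definition}

The precise shape of a modular average matters only up to a constant.

\begin{lemma}\label{lem:compare}
(i) Suppose that $\varphi\le\sum_kc_k\,a_k\gamma_{t_k}(\varphi')a_k^\dag$, where $\varphi,\varphi'\in\cP(\cM)$, $c_k\ge0$, $\sum_kc_k^\kappa<\infty$, and the $a_k$ are contractions in the centralizer of $\sigma$. Then
$Q_\alpha(\varphi\|\sigma)\le\big(\sum_kc_k^\kappa\big)^{\alpha/\kappa}Q_\alpha(\varphi'\|\sigma)$.

(ii) Let $w$ be a probability density with $w\ge c>0$ on an interval of length $\ell$ and $\sum_{j\in\Z}(\sup_{[j,j+1]}w)^\kappa\le K<\infty$. Then $D_\alpha(\rho[w]\|\sigma)$ and $D_\alpha(\bar\rho\|\sigma)$ are both infinite, or differ by at most a constant depending only on $\alpha,c,\ell,K$.
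\end{lemma}

\begin{proof}
The $a_k$ commute with all powers of $\sigma$, so conjugation by $a_k$ does not increase $Q_\alpha(\cdot\|\sigma)$. Monotonicity and subadditivity give (i). For (ii), apply (i) to $\rho[w]\le\sum_j(\sup_{[j,j+1]}w)\gamma_j(\bar\rho)$ and to $\bar\rho\le c^{-1}\sum_k\gamma_{t_k}(\rho[w])$. In the second sum the $t_k$ are chosen so that $\lceil1/\ell\rceil$ translates of the given interval cover $[0,1]$.
\end{proof}

\section{The data-processing inequality}\label{sec:dpi}

\subsection{Statement}

\begin{theorem}\label{thm:main}
For $\alpha\in(\frac12,1)\cup(1,\infty)$ there is a constant $C_\alpha<\infty$ such that, on every von Neumann algebra and for all $\rho,\sigma$ with $s(\rho)\le s(\sigma)$,
\begin{align}\label{eq:main}
D_\alpha(\bar\rho\|\sigma)-C_\alpha\le\DM_\alpha(\rho\|\sigma)\le D_\alpha(\bar\rho\|\sigma)+C_\alpha .
\end{align}
For $\alpha>1$ we have in addition
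\begin{align}\label{eq:exact}
\DM_\alpha(\rho\|\sigma)\le D_\alpha(\rho[f]\|\sigma)\le D_\alpha(\rho\|\sigma),\qquad f(t):=\frac{1}{2\delta\cosh(\pi t/2\delta)} .
\end{align}
\end{theorem}

The outer inequality in~\eqref{eq:exact} is~\cite[Thm.~14]{BST} for measurements. By~\eqref{eq:main} and Lemma~\ref{lem:compare}, the middle term is optimal up to a constant.

\begin{finite}
For $\alpha=2$ we have $\delta=\frac18$, and the three terms of~\eqref{eq:exact} are the logarithms of
\[
\sum_{j,k}\frac{|\rho_{jk}|^2}{\sqrt{s_js_k}\,\cosh(\omega_{jk}/2)},\qquad
\sum_{j,k}\frac{|\rho_{jk}|^2}{\sqrt{s_js_k}\,\cosh^2(\omega_{jk}/8)},\qquad
\sum_{j,k}\frac{|\rho_{jk}|^2}{\sqrt{s_js_k}} .
\]
\end{finite}

When $D_\alpha(\rho\|\sigma)<\infty$, we call $A_\alpha(\rho\|\sigma):=D_\alpha(\rho\|\sigma)-D_\alpha(\bar\rho\|\sigma)\ge0$ the \emph{modular asymmetry} of the pair. It vanishes for commuting pairs. Any map that reduces it must also lose divergence.

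\begin{corollary}\label{cor:positive}
Let $\cE:\cN\to\cM$ be normal, unital and positive, and let $D_\alpha(\rho\|\sigma)<\infty$. With $\rho'=\rho\circ\cE$ and $\sigma'=\sigma\circ\cE$,
\begin{align}
D_\alpha(\rho\|\sigma)-D_\alpha(\rho'\|\sigma')\ge\max\big\{0,\ A_\alpha(\rho\|\sigma)-A_\alpha(\rho'\|\sigma')-2C_\alpha\big\}.
\end{align}
\end{corollary}

\begin{proof}
The bound $0$ is Jen\v{c}ov\'a's theorem. Since $\cE$ maps measurements to measurements, $\DM_\alpha(\rho'\|\sigma')\le\DM_\alpha(\rho\|\sigma)$. Insert~\eqref{eq:main} on both sides.
\end{proof}

\subsection{The upper bounds}

We first replace a measurement by a single observable, following~\cite{BFT}.

\begin{lemma}\label{lem:b}
Let $\{E_i\}$ be a measurement and $q=\sum_i\rho(E_i)^\alpha\sigma(E_i)^{1-\alpha}$. If $\alpha>1$, there is $b\in\cM_+$ with $\sigma(b)=q\le\rho(b^\theta)$. If $\alpha<1$ and $q'>q$, there is an invertible $b\in\cM_+$ with $\sigma(b)\le q'$ and $\rho(b^{-\theta})\le q'$.
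\end{lemma}

\begin{proof}
Put $\lambda_i=(\rho(E_i)/\sigma(E_i))^\alpha$ and $b=\sum_i\lambda_iE_i$, so that $\sigma(b)=q$. For $\alpha>1$, the operator Jensen inequality gives $\rho(b^\theta)\ge\sum_i\lambda_i^\theta\rho(E_i)=q$. For $\alpha<1$, first replace $\rho$ by $\rho+\eps\sigma$ with $\eps$ small, and use $b^{-\theta}\le\sum_i\lambda_i^{-\theta}E_i$.
\end{proof}

The key point is that the sandwiched version of $b^\theta$ is analytic for the modular group, with a bound that involves only $\sigma(b)$.

\begin{lemma}\label{lem:analytic}
For $b\in\cM_+$, the $L_{1/\theta}$-valued function $y(z)=\sigma^{\theta/2+z}\,b^\theta\,\sigma^{\theta/2-z}$ is holomorphic on a neighbourhood of the strip $|\Re z|\le\delta$. On this strip
\begin{align}
y(z+it)=\gamma_t(y(z))\qquad\text{and}\qquad\|y(z)\|_{1/\theta}\le\sigma(b)^\theta .
\end{align}
\end{lemma}

\begin{proof}
The numbers $A=\frac\theta2+\Re z$ and $B=\frac\theta2-\Re z$ lie in $(0,\frac12)$, so (L3) gives holomorphy. The covariance is clear. For real $z$ we have $y(z)=(\sigma^Ab^A)(b^B\sigma^B)$, and the bound follows from H\"older's inequality and~\eqref{eq:alt}.
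\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Fix a measurement, and take $q$ and $b$ from Lemma~\ref{lem:b} and $y$ from Lemma~\ref{lem:analytic}.

\emph{The case $\alpha>1$.} We may assume that $\rho[f]$ has a sandwiched density $x_f\in L_\alpha$. Let $g_k(t)=\sqrt{k/\pi}\,e^{-kt^2}$ and
\[
a_k(z)=\int g_k(t+iz)\,\gamma_t(b^\theta)\dd t\in\cM .
\]
This function is entire, is bounded on vertical strips, and satisfies $a_k(z+it)=\gamma_t(a_k(z))$. The harmonic measure of the strip $|\Re z|\le\delta$ at the origin has density $f/2$ on each boundary line. Hence
\[
a_k(0)=\int f(t)\gamma_t(c_k)\dd t,\qquad c_k:=\tfrac12\big(a_k(\delta)+a_k(-\delta)\big).
\]
Moreover, $\sigma^{\theta/2}a_k(z)\sigma^{\theta/2}=\int g_k(t)y(z+it)\dd t$ on the strip, because both sides are holomorphic and they agree for imaginary $z$. Thus $\|\sigma^{\theta/2}c_k\sigma^{\theta/2}\|_{1/\theta}\le\sigma(b)^\theta$. Since $f$ is even and $\frac1\alpha+\theta=1$,
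\[
\rho(a_k(0))=\rho[f](c_k)=\tr\big(x_f\,\sigma^{\theta/2}c_k\sigma^{\theta/2}\big)\le\|x_f\|_\alpha\,\sigma(b)^\theta .
\]
Letting $k\to\infty$ gives $q\le\rho(b^\theta)\le\|x_f\|_\alpha\,q^\theta$, that is, $q\le Q_\alpha(\rho[f]\|\sigma)$. This proves~\eqref{eq:exact}. The upper bound in~\eqref{eq:main} follows by Lemma~\ref{lem:compare}(ii).

\emph{The case $\alpha<1$.} The derivative of $t\mapsto y(it)$ is the self-adjoint element $\gamma_t(iy'(0))$. Consequently
\[
\gamma_t(y(0))\le Y:=y(0)+\int_0^1\gamma_s\big(|y'(0)|\big)\dd s\qquad\text{for all }t\in[0,1].
\]
Cauchy's estimate gives $\|Y\|_{1/\theta}\le(1+\delta^{-1})\sigma(b)^\theta$. By (L2) there are contractions $c_t\in\cM$ with $\sigma^{\theta/2}\gamma_t(b^{\theta/2})=Y^{1/2}c_t$. Therefore
\[
\sigma^{\theta/2}\rho_t\,\sigma^{\theta/2}=Y^{1/2}\,\Omega_t\,Y^{1/2},\qquad\Omega_t:=c_t\,\gamma_t\big(b^{-\theta/2}\rho\,b^{-\theta/2}\big)c_t^\dag ,
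\]
and $\|\Omega_t\|_1\le\rho(b^{-\theta})$. Now $\frac1\alpha=1+\theta$. By H\"older's inequality, every finite convex combination $\varphi$ of the states $\rho_t$, $t\in[0,1]$, satisfies
\[
Q_\alpha(\varphi\|\sigma)^{1/\alpha}\le\|Y\|_{1/\theta}\,\rho(b^{-\theta})\le(1+\delta^{-1})\,(q')^{1/\alpha}.
\]
By continuity the same holds for $\varphi=\bar\rho$. Letting $q'\searrow q$ and optimizing over the measurement, we obtain $\DM_\alpha(\rho\|\sigma)\le D_\alpha(\bar\rho\|\sigma)+\theta^{-1}\log(1+\delta^{-1})$.
\end{proof}

\subsection{The lower bound}

Here we make the modular group periodic by a bounded perturbation, as in~\cite[Sec.~2]{HJX}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $F$ be the canonical conditional expectation from the crossed product $\cM\rtimes_{\gamma_1}\Z$ onto $\cM$. The modular group of $\sigma\circ F$ extends $\gamma$, commutes with $F$ and fixes the canonical unitary $u$. At time one it is therefore conjugation by $u$. Replacing $(\rho,\sigma)$ by $(\rho\circ F,\sigma\circ F)$ changes neither $\DM_\alpha(\rho\|\sigma)$ nor $D_\alpha(\bar\rho\|\sigma)$, by data processing for $F$ and for the inclusion. So we may assume that $\gamma_1$ is conjugation by $u=e^{ih}$, where $h=h^\dag$ lies in the centralizer of $\sigma$ and $\|h\|\le\pi$.

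The functional $\tilde\sigma=e^{-h}\sigma$ satisfies $e^{-\pi}\sigma\le\tilde\sigma\le e^\pi\sigma$. Its modular group $\tilde\gamma_t=e^{-iht}\gamma_t(\cdot)e^{iht}$ has period one. Hence $E=\int_0^1\tilde\gamma_t\dd t$ is a $\tilde\sigma$-preserving normal conditional expectation onto the centralizer $\cM_0$ of $\tilde\sigma$. Put $\tilde\rho=\rho\circ E=\int_0^1\tilde\gamma_t(\rho)\dd t$.

On $\cM_0$ the functional $\tilde\sigma$ is a trace, and $\rho$ has a density $d$ with respect to it. Data processing for $E$ and for the inclusion shows that $Q_\alpha(\tilde\rho\|\tilde\sigma)=\tilde\sigma(d^\alpha)$. This is a classical R\'enyi integral, so it is approached by finite spectral measurements of $d$. It follows that
\begin{align}\label{eq:chain}
\DM_\alpha(\rho\|\sigma)\ge\DM_\alpha(\rho\|\tilde\sigma)-\pi\ge D_\alpha(\tilde\rho\|\tilde\sigma)-\pi\ge D_\alpha(\tilde\rho\|\sigma)-2\pi .
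\end{align}

It remains to compare $\tilde\rho$ with $\bar\rho$. Let $a_k=(h/\pi)^k$. Expanding the exponential and using the Cauchy--Schwarz inequality gives
\[
e^{iht}\varphi\,e^{-iht}\le e^\pi\sum_{k\ge0}\frac{\pi^k}{k!}\,a_k\varphi\,a_k\qquad\text{for }|t|\le1,\ \varphi\in\cP(\cM).
\]
We apply this to $\rho_t=e^{iht}\tilde\gamma_t(\rho)e^{-iht}$ and integrate over $[0,1]$. The result is $\bar\rho\le e^\pi\sum_k\frac{\pi^k}{k!}a_k\tilde\rho a_k$. In the same way, this inequality holds with $\bar\rho$ and $\tilde\rho$ exchanged. By Lemma~\ref{lem:compare}(i), $D_\alpha(\tilde\rho\|\sigma)$ and $D_\alpha(\bar\rho\|\sigma)$ agree up to a constant depending only on $\alpha$. Together with~\eqref{eq:chain} this proves the claim.
\end{proof}

\begin{finite}
For matrices no crossed product is needed. The matrix $\tilde\sigma$ is obtained by rounding the eigenvalues of $\sigma$ to integer powers of $e^{2\pi}$, and $\tilde\rho$ is the pinching of $\rho$ with respect to $\tilde\sigma$.
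\end{finite}

\section{The loss on tensor powers}\label{sec:tensor}

\subsection{The escort state}

Suppose that $Q:=Q_\alpha(\rho\|\sigma)$ is finite. The \emph{escort state} (cf.~\cite{KR}) is $\tau:=x^\alpha/Q$, with $x$ as in~\eqref{eq:x}. Let $L=-\log\Delta_{\sigma,\tau}$, where the relative modular operator acts on $L_2\,s(\tau)$. Let $\mu$ be the spectral distribution of $L$ in the vector $\tau^{1/2}$, and put $v(z):=e^{-zL}\tau^{1/2}$ whenever this is defined. Then
\begin{align}\label{eq:v}
v(z)=\sigma^z\tau^{1/2-z}\quad(0\le\Re z\le\tfrac12),\qquad\int e^{-z\ell}\dd\mu(\ell)=\tr\sigma^z\tau^{1-z}\quad(0\le\Re z\le1).
\end{align}
The mean of $\mu$ is the relative entropy $m:=D(\tau\|\sigma)$, and we denote its variance by $V$. We also need the root fidelity $g(t):=\|\tau^{1/2}\tau_t^{1/2}\|_1$. For the pair $(\rho\on,\sigma\on)$, these objects become $\tau\on$, $\mu^{*n}$, $nm$, $nV$ and $g^n$ by (L5).

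\begin{finite}
If $\tau=\sum_jp_j|e_j\rangle\langle e_j|$ and $\sigma=\sum_ks_k|f_k\rangle\langle f_k|$, then $\mu$ gives weight $p_j|\langle e_j|f_k\rangle|^2$ to the point $\log(p_j/s_k)$. It is the law of the log-likelihood ratio of the Nussbaum--Szko{\l}a distributions~\cite{NS} of $\tau$ and $\sigma$.
\end{finite}

\begin{definition}
An order $\alpha$ is \emph{regular} for $(\rho,\sigma)$ if $\alpha\in(\frac12,1)$, or if $\alpha>1$ and $D_\beta(\rho\|\sigma)<\infty$ for some $\beta>\alpha$.
\end{definition}

If $\rho\le C\sigma$, and in particular for matrices, all orders under consideration are regular. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:moments}
If $\alpha$ is regular, then $\int e^{s\ell}\dd\mu(\ell)<\infty$ for all $s$ near $0$.
\end{lemma}

\begin{lemma}\label{lem:fidelity}
For $B>0$ we have $\|\tau_s^B\tau_t^B\|_{1/(2B)}\le g(s-t)^{\min(2B,1)}$. If $\rho$ does not commute with $\sigma$, there are $c>0$ and $t_0\in(0,1]$ such that $g(t)\le e^{-ct^2}$ for $|t|\le t_0$.
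\end{lemma}

\subsection{A dimension-free pinching bound}

The number of eigenvalues in the pinching bound can be replaced by a standard deviation.

\begin{proposition}\label{pr:variance}
There is a constant $C'_\alpha$ depending only on $\alpha$ such that, whenever $Q$ and $V$ are finite,
\begin{align}
\DM_\alpha(\rho\|\sigma)\ge D_\alpha(\rho\|\sigma)-\tfrac12\log(1+V)-C'_\alpha .
\end{align}
\end{proposition}

\begin{proof}
Let $\phi(t)=\sqrt2\sin\pi t$ on $[0,1]$, extended by zero. For $l\in\Z$ define
\[
W_l=\int_0^1\phi(t)e^{i(m-2\pi l)t}\sigma^{it}\tau^{-it}\dd t\in\cM,\qquad p_l=\|W_l\tau^{1/2}\|_2^2 .
\]
The vectors $W_l\tau^{1/2}$ are the Fourier coefficients of $\phi(t)e^{-it(L-m)}\tau^{1/2}$, a continuously differentiable function on $[0,1]$ that vanishes at the end points. Parseval's identity for this function and its derivative gives
\[
\sum_lp_l=1,\qquad\sum_l(2\pi l)^2p_l=\pi^2+V .
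\]
With $s=\sqrt{1+V}$ we thus have $\sum_l(1+l^2/s^2)p_l\le2$ and $\sum_l(1+l^2/s^2)^{-1}\le1+\pi s$. By the monotonicity of R\'enyi entropies and the Cauchy--Schwarz inequality,
\begin{align}\label{eq:entropy}
\frac1{1-\alpha}\log\sum_lp_l^\alpha\le2\log\sum_l\sqrt{p_l}\le\log(2+2\pi s).
\end{align}

Next we decompose $\rho[\phi^2]$. For $\alpha>1$ let $\zeta=\sigma^{\theta/2}x^{1/2}$. For $\alpha<1$ take the polar decomposition $\sigma^{\theta/2}\rho^{1/2}=x^{1/2}u$, in which $u^\dag u=s(\rho)$ because $\sigma$ is faithful, and let $\zeta=\rho^{1/2}u^\dag$, so that $\sigma^{\theta/2}\zeta=x^{1/2}$. In both cases $\zeta\in L_2$, $\zeta\zeta^\dag=\rho$ and $\zeta s(\tau)=\zeta$. Put
\[
\zeta_l=\int_0^1\phi(t)e^{i(m-2\pi l)t}\sigma^{it}\zeta\,\tau^{-it}\dd t .
\]
Parseval's identity, applied to the vectors $a^{1/2}\zeta_l$ with $a\in\cM_+$, shows that $\rho[\phi^2]=\sum_l\zeta_l\zeta_l^\dag$. Since $x$ commutes with $\tau$, the sandwiched density of $\zeta_l\zeta_l^\dag$ is $W_lxW_l^\dag$. Hence
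\[
Q_\alpha(\zeta_l\zeta_l^\dag\|\sigma)=Q\,\big\|W_l\tau^{1/(2\alpha)}\big\|_{2\alpha}^{2\alpha}.
\]
By H\"older's inequality this is at least $Qp_l^\alpha$ for $\alpha>1$, and at most $Qp_l^\alpha$ for $\alpha<1$. We sum over $l$, using superadditivity in the first case and subadditivity in the second. In both cases
\[
D_\alpha(\rho[\phi^2]\|\sigma)\ge D_\alpha(\rho\|\sigma)-\frac1{1-\alpha}\log\sum_lp_l^\alpha .
\]
The claim follows from~\eqref{eq:entropy}, Lemma~\ref{lem:compare}(ii) and Theorem~\ref{thm:main}.
\end{proof}

\subsection{The logarithmic term}

We write $a_n\asymp b_n$ if $a_n/b_n$ stays between two positive constants. These constants, like those in $O(1)$, may depend on $\alpha,\rho,\sigma$.

\begin{theorem}\label{thm:log}
If $\alpha$ is regular and $\rho$ does not commute with $\sigma$, then
\begin{align}
\DM_\alpha(\rho\on\|\sigma\on)=nD_\alpha(\rho\|\sigma)-\tfrac12\log n+O(1).
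\end{align}
Equivalently, $A_\alpha(\rho\on\|\sigma\on)=\frac12\log n+O(1)$.
\end{theorem}

The second form shows that the remainder in Corollary~\ref{cor:positive} can be arbitrarily large. The theorem does not extend to $\alpha=\frac12$ or $\alpha=\infty$, where the best measurement loses nothing.

\begin{proof}
The inequality `$\ge$' follows from Proposition~\ref{pr:variance} and Lemma~\ref{lem:moments}. For `$\le$' we show that the modular orbit of $\rho\on$ contains about $\sqrt n$ almost orthogonal states.

Take $c,t_0$ from Lemma~\ref{lem:fidelity}, and fix $K$ so large that $\sum_{d\in\Z\setminus\{0\}}e^{-c\kappa^2K^2d^2/\alpha}\le\frac12$. Let $\eta=K/\sqrt n$ and $N=\lfloor t_0/\eta\rfloor$. For large $n$ we have $t_0/2\le N\eta\le t_0$. Put
\[
\varphi=\frac1N\sum_{j=0}^{N-1}\rho_{j\eta}\on,\qquad X_j=\big(\tau_{j\eta}\on\big)^{1/\alpha},
\]
so that $Q_\alpha(\varphi\|\sigma\on)=Q^nN^{-\alpha}\|\sum_jX_j\|_\alpha^\alpha$.

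Let $R$ be the row $(X_0^{1/2},\dots,X_{N-1}^{1/2})$, regarded as an element of $L_{2\alpha}$ of the $N\times N$ matrices over $\cM^{\bar\otimes n}$. Comparing $RR^\dag$ with $R^\dag R$ gives $\|\sum_jX_j\|_\alpha=\|\Gamma\|_\alpha$, where $\Gamma=[X_j^{1/2}X_k^{1/2}]_{j,k}$. Let $\Gamma_d$ be the part of $\Gamma$ on the $d$-th diagonal. Then $\|\Gamma_0\|_\alpha^\alpha=N$, and Lemma~\ref{lem:fidelity} with $B=\frac1{2\alpha}$ gives
\[
\|\Gamma_d\|_\alpha^\alpha=\sum_j\big\|X_j^{1/2}X_{j+d}^{1/2}\big\|_\alpha^\alpha\le N\,g(d\eta)^{n\kappa}\le Ne^{-c\kappa K^2d^2}\qquad(|d|<N).
\]
By (L1) and the choice of $K$, $\big|\|\Gamma\|_\alpha^\kappa-N^{\kappa/\alpha}\big|\le\frac12N^{\kappa/\alpha}$. Hence $Q_\alpha(\varphi\|\sigma\on)\asymp Q^nN^{1-\alpha}$, which means that
\[
D_\alpha(\varphi\|\sigma\on)=nD_\alpha(\rho\|\sigma)-\tfrac12\log n+O(1).
\]

Let $w$ be the uniform density on $[0,N\eta]$. Then $\rho\on[w]=\eta^{-1}\int_0^\eta\varphi_s\dd s$ is a modular average of $\varphi$, so $D_\alpha(\rho\on[w]\|\sigma\on)\le D_\alpha(\varphi\|\sigma\on)$. Lemma~\ref{lem:compare}(ii) applies to $w$ with a constant independent of $n$. Theorem~\ref{thm:main} now gives `$\le$', as well as the equivalence of the two formulations.
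\end{proof}

\section{Application to hypothesis testing}\label{sec:testing}

In this section $\alpha>1$, and we parametrize the order by $\theta=1-\frac1\alpha$. A test is an element $T$ of the algebra with $0\le T\le1$. Put $\psi(\theta)=\theta D_\alpha(\rho\|\sigma)$, $\psi(0)=0$, and
\begin{align}
P_n(r)&:=\sup\big\{\rho\on(T):\ T\text{ a test},\ \sigma\on(T)\le e^{-nr}\big\},\\
H(r)&:=\sup_{0\le\theta<1}\big(\theta r-\psi(\theta)\big).\label{eq:H}
\end{align}
The function $\psi$ is convex by~\cite[Prop.~4]{BST}, and data processing gives $P_n(r)\le e^{-nH(r)}$~\cite[Sec.~5]{BST}.

\begin{theorem}\label{thm:sc}
Suppose that $\rho$ does not commute with $\sigma$, and that the supremum in~\eqref{eq:H} is attained at some $\theta\in(0,1)$ whose order $\alpha$ is regular. Then
\begin{align}
P_n(r)\asymp n^{-1/2}\,e^{-nH(r)} .
\end{align}
\end{theorem}

If $\rho\le C\sigma$, the hypothesis on $r$ holds whenever $D(\rho\|\sigma)<r\le D_\infty(\rho\|\sigma)$. Indeed, $\theta(r-D_\alpha(\rho\|\sigma))$ is then continuous, is positive for small $\theta$ by~\cite[Thm.~13]{BST}, and has non-positive limits at both end points.

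\begin{finite}
For commuting states with $V>0$ the prefactor is different. Let $\ell=\log(\tau/\sigma)$. By the Bahadur--Rao estimates~\cite{BR}, for $s=O(\log n)$ the likelihood-ratio test $\sum_i\ell_i\ge nr+s$ accepts $\sigma\on$ with probability of order $n^{-1/2}e^{-nr-s}$, and $\rho\on$ with probability of order $n^{-1/2}e^{-nH(r)-\theta s}$. The choice $s=-\frac12\log n+O(1)$ gives $P_n(r)\asymp n^{-1/(2\alpha)}e^{-nH(r)}$. Any amount of non-commutativity therefore costs the additional factor $n^{-\theta/2}$.
\end{finite}

Both halves of the proof start from the identity
\begin{align}\label{eq:vector}
\rho(a)=e^{\psi(\theta)}\,\big\|a^{1/2}v(\theta/2)\big\|_2^2\qquad(a\in\cM_+),
\end{align}
which restates~\eqref{eq:x} in terms of~\eqref{eq:v}. The optimal order is located by the following lemma, proved in the appendix. The corresponding formula for the left derivative is due to Kibe and Roy~\cite{KR}.

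\begin{lemma}\label{lem:diff}
If $\alpha>1$ is regular, then $\psi$ is differentiable at $\theta$ and $\psi'(\theta)=m$.
\end{lemma}

Achievability rests on a one-shot bound. The test compares the spectra of $\tau$ and $\sigma$, in the spirit of~\cite{Li}, and is normalized like a pretty good measurement.

\begin{lemma}\label{lem:test}
Let $D_\alpha(\rho\|\sigma)<\infty$, $R\in\R$ and $J>0$. There is a test $T$ with $\sigma(T)\le e^{-R}$ and
\begin{align}
\rho(T)\ge\tfrac12e^{-2(J+1)}\,e^{\psi(\theta)-\theta R}\,\mu\big([R-J,R+J]\big).
\end{align}
\end{lemma}

\begin{proof}
Choose a smooth function $0\le\chi\le1$ that equals one on $[R-J,R+J]$ and is supported in $[R-J-1,R+J+1]$. We may assume that $p:=\int\chi\dd\mu>0$. Write $\chi(\ell)=\int k(t)e^{-it\ell}\dd t$ with $k$ integrable, and put $W=\int k(t)\sigma^{it}\tau^{-it}\dd t\in\cM$. By~\eqref{eq:v}, $W\tau^{1/2}=\chi(L)\tau^{1/2}$ and $\sigma^{1/2}W=\chi(L)e^{-L/2}\tau^{1/2}$. With $\xi=v(\theta/2)$, the spectral theorem gives
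\[
\|W\tau^{1/2}\|_2^2\le p,\qquad\sigma(WW^\dag)\le e^{J+1-R}p,\qquad\langle\xi|W\tau^{1/2}\rangle\ge e^{-\theta(R+J+1)/2}p .
\]
The test $T_0=W(W^\dag W+p)^{-1}W^\dag$ satisfies $T_0\le WW^\dag/p$, so $\sigma(T_0)\le e^{J+1-R}$. By the Cauchy--Schwarz inequality,
\[
\langle\xi|T_0\xi\rangle=\big\|(W^\dag W+p)^{-1/2}W^\dag\xi\big\|_2^2\ge\frac{|\langle W^\dag\xi|\tau^{1/2}\rangle|^2}{\|W\tau^{1/2}\|_2^2+p}\ge\frac p2\,e^{-\theta(R+J+1)} .
\]
Take $T=e^{-(J+1)}T_0$ and use~\eqref{eq:vector}.
\end{proof}

Let $\alpha$ be regular, so that $\mu$ has a finite third moment. The Berry--Esseen theorem shows that $\mu^{*n}([nm-J,nm+J])\ge n^{-1/2}$ for a sufficiently large fixed $J$ and all large $n$; for $V=0$ this is trivial. Lemmas~\ref{lem:diff} and~\ref{lem:test} therefore give a constant $c'>0$ such that
\begin{align}\label{eq:achieve}
P_n(r)\ge c'\,n^{-1/2}e^{-n(\theta r-\psi(\theta))}\qquad\text{for }r=\psi'(\theta)\text{ and all }n.
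\end{align}
This holds whether or not the states commute.

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Since $\theta$ is an interior maximizer, $r=\psi'(\theta)$, and~\eqref{eq:achieve} is the lower bound.

For the upper bound, let $T$ be a test with $\sigma\on(T)\le e^{-nr}$. In the rest of the proof $\sigma,\tau,v$ denote the $n$-copy objects, while $g$ and $\psi$ still refer to one copy. Consider the holomorphic function $G(z)=e^{nrz}T^{1/2}v(z)$ on $0<\Re z<\frac12$. By~\eqref{eq:vector},
\begin{align}\label{eq:G}
\rho\on(T)=e^{-nH(r)}\,\|G(\theta/2)\|_2^2 .
\end{align}
For $z=A+it$, $B=\frac12-A$ and the contraction $u_t=\sigma^{it}\tau^{-it}\in\cM$, we have
\[
G(z)=\big(e^{nrA}\,T^{1/2}\sigma^A\big)\,e^{inrt}\,\tau_t^Bu_t .
\]
Since $T^{1/2}=T^{1/2-A}T^A$, the first factor has $L_{1/A}$-norm at most one by~\eqref{eq:alt}. In particular, $G$ is bounded. Cauchy's formula for $e^{(z-\theta/2)^2}G(z)$ then gives
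\[
G(\theta/2)=\sum_\pm\int k_\pm(t)\,G(\theta/2\pm\delta+it)\dd t,\qquad|k_\pm(t)|\le Ce^{-t^2},
\]
where the kernels $k_\pm$ depend only on $\theta$.

Fix one of the two lines, with its kernel $k$ and its value of $B\in(0,\frac12)$. Take $c,t_0$ from Lemma~\ref{lem:fidelity}, and partition $\R$ into intervals $I$ of length $t_0$. By H\"older's inequality, the contribution of $I$ to $G(\theta/2)$ has norm at most $\|Z_I\|_{1/B}$, where $Z_I=\int_Ik(t)e^{inrt}\tau_t^Bu_t\dd t$. Expanding $Z_I^\dag Z_I$ and using Lemma~\ref{lem:fidelity},
\begin{align*}
\|Z_I\|_{1/B}^2=\|Z_I^\dag Z_I\|_{1/(2B)}&\le\sup_I|k|^2\int_I\int_Ig(s-t)^{2Bn}\dd s\dd t\\
&\le\sup_I|k|^2\;t_0\sqrt{\frac{\pi}{2Bcn}} .
\end{align*}
As $\sum_I\sup_I|k|<\infty$, we get $\|G(\theta/2)\|_2=O(n^{-1/4})$ uniformly in $T$. Insert this into~\eqref{eq:G}.
\end{proof}

Finally we return to the exponent. The following statement removes the domination hypothesis from~\cite[Thm.~1.1]{JL}. Here $D_\alpha(\rho\|\sigma)=\infty$ if $s(\rho)\not\le s(\sigma)$.

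\begin{corollary}\label{cor:conj}
For arbitrary normal states $\rho,\sigma$ on an arbitrary von Neumann algebra and every $r\in\R$, we have $\lim_n-\frac1n\log P_n(r)=H(r)$.
\end{corollary}

\begin{proof}
We have to show that $B(r):=\limsup_n-\frac1n\log P_n(r)\le H(r)$.

First let $\sigma\in\cP(\cM)$ satisfy $\rho\le C\sigma$. Then all orders are regular, and the convex function $\psi$ is continuously differentiable on $(0,1)$. Rescaling the tests in~\eqref{eq:achieve} gives
\[
B(r)\le\theta\psi'(\theta)-\psi(\theta)+\max\{0,r-\psi'(\theta)\}\qquad(0<\theta<1).
\]
If $r=\psi'(\theta)$ for some $\theta$, we are done. If $r<\psi'$ throughout, the right-hand side tends to $0\le H(r)$ as $\theta\to0$. If $r>\psi'$ throughout, it tends to $r-\psi(1^-)\le H(r)$ as $\theta\to1$.

In general put $\sigma_\eps=\sigma+\eps\rho$. A test that is admissible for $\sigma_\eps$ is admissible for $\sigma$. The first part thus gives $B(r)\le\max_{[0,1]}F_\eps$, where $F_\eps(\theta)=\theta(r-D_{1/(1-\theta)}(\rho\|\sigma_\eps))$ and $F_\eps(0)=0$. For $\eps>0$ these functions are continuous on $[0,1]$. As $\eps\searrow0$ they decrease pointwise to $F_0$, by monotonicity and lower semicontinuity in the second argument. By compactness, $\max F_\eps\to\sup F_0$. Since $D_\alpha\le D_\infty$, this supremum equals $H(r)$.
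\end{proof}

\appendix

\section{Properties of the escort state}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
We can write $x=\sigma^\eps x'\sigma^\eps$ with a positive $x'\in L_\beta$ and $2\eps=\frac1\alpha-\frac1\beta>0$. For $\alpha<1$, take $\beta=1$ and $x'=\rho$. For $\alpha>1$, take the sandwiched density of an order $\beta>\alpha$ with $D_\beta(\rho\|\sigma)<\infty$. Polar decomposition gives $x^{1/2}=\sigma^\eps(x')^{1/2}u^\dag$ with a partial isometry $u\in\cM$. Hence, for $0<\Re z<1-\frac1{2\alpha}$,
\[
\int e^{-z\ell}\dd\mu(\ell)=\tr\sigma^z\tau^{1-z}=Q^{-1/(2\alpha)}\tr\Big(\sigma^{z+\eps}(x')^{1/2}u^\dag\,\tau^{1-\frac1{2\alpha}-z}\Big).
\]
By (L3) the right-hand side is holomorphic for $-\eps<\Re z<1-\frac1{2\alpha}$, a strip that contains $0$. The part of the integral over $\ell<0$ is holomorphic for $\Re z<1$. So the Laplace transform of $\mu$ restricted to $[0,\infty)$ extends holomorphically across $0$. For a positive measure, a finite abscissa of convergence is a singular point of the Laplace transform~\cite[Ch.~II, \S5]{Widder}. The integral therefore also converges for some $z<0$.
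\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fidelity}]
We have $\|\tau_s^{1/2}\tau_t^{1/2}\|_1=g(s-t)$. The first claim is thus (L4) for $B\le\frac12$. For $B>\frac12$ it is H\"older's inequality applied to $\tau_s^{B-1/2}(\tau_s^{1/2}\tau_t^{1/2})\tau_t^{B-1/2}$.

Since $\rho$ and $x$ determine each other covariantly, $\tau$ does not commute with $\sigma$ if $\rho$ does not. The function $d(t)=\|\tau_t-\tau\|_1$ is then even, continuous, subadditive and not identically zero. Choose $t_1,d_1>0$ and $t_0\in(0,1]$ with $d\ge d_1$ on $[t_1,t_1+t_0]$. For $0<t\le t_0$ some integer multiple $kt$ lies in this interval, so
\[
d(t)\ge\frac{d(kt)}k\ge\frac{d_1\,t}{t_1+t_0}.
\]
The Fuchs--van de Graaf inequality $g^2\le1-d^2/4$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Let $\theta'$ be close to $\theta$, let $\alpha'$ be the corresponding regular order, and put $s=(\theta'-\theta)/(1-\theta')$. By Lemma~\ref{lem:moments}, $\Lambda(s)=\log\int e^{s\ell}\dd\mu(\ell)$ is finite and equals $sm+O(s^2)$. For invertible $b\in\cM_+$, the function
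\[
G(z)=b^{z/2}\,v\Big(\frac{z-s(1-z)}2\Big)
\]
is bounded and continuous on $0\le\Re z\le1$ and holomorphic in the interior. Its squared norm is $e^{\Lambda(s)}$ on the line $\Re z=0$, and by~\eqref{eq:v} it is at most $\sigma(b)$ on the line $\Re z=1$. Since $G(\theta')=b^{\theta'/2}v(\theta/2)$, the three-lines theorem and~\eqref{eq:vector} give
\[
\rho(b^{\theta'})\le e^{\psi(\theta)+(1-\theta')\Lambda(s)}\,\sigma(b)^{\theta'} .
\]
This extends to all $b\in\cM_+$ by continuity. Lemma~\ref{lem:b} turns it into
\[
\theta'\DM_{\alpha'}(\rho\|\sigma)\le\psi(\theta)+(1-\theta')\Lambda(s).
\]
We apply the last inequality to $n$ copies, divide by $n$, and use Proposition~\ref{pr:variance} at the order $\alpha'$. In the limit,
\[
\psi(\theta')\le\psi(\theta)+(1-\theta')\Lambda(s)=\psi(\theta)+(\theta'-\theta)m+O\big((\theta'-\theta)^2\big).
\]
A convex function that satisfies this bound on both sides of $\theta$ is differentiable there, with derivative $m$.
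\end{proof}

\end{document}
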